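\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ov}{\tilde{\mathcal O}^{\mathrm{vir}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Donaldson--Thomas walls and dualities for Hilbert schemes]{Walls in K-theoretic Donaldson--Thomas theory and dualities for Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

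\begin{document}

\begin{abstract}
Arbesfeld gave a sufficient condition for two limits of the K-theoretic Donaldson--Thomas partition function of a toric Calabi--Yau threefold to agree. From it he deduced a symmetry of a tautological series on the Hilbert scheme of points on $\C^2$. We extend both results and prove converses.

For a toric diagram that need not be convex, we find all the walls across which the limit of the reduced partition function jumps. We also give a necessary and sufficient condition for two limits to agree on every component of the moduli space of stable pairs.

We then attach to each polyomino a series of Euler characteristics on products of Hilbert schemes of a surface. On $\C^2$ it is invariant under transposition exactly when the polyomino is a skew Young diagram. On a projective surface the only further case is that of a numerically trivial canonical class. Arbesfeld's symmetry is the case of three boxes.
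\end{abstract}
\maketitle

\section{Introduction}

\subsection{Tautological classes on Hilbert schemes of points}
Let $S$ be a smooth complex projective surface, or the plane $\C^2$ with a torus acting with tangent weights $t_1,t_2$. In the second case Euler characteristics are taken equivariantly. Write $\V=\OO^{[n]}$ for the rank $n$ tautological bundle on the Hilbert scheme $S^{[n]}$, and set $\Lambda^\bullet_a=\sum(-a)^i\Lambda^i$ and $\Sym^\bullet_y=\sum y^i\Sym^i$. Arbesfeld considered the series $F(z,a_1,a_2,a_3,y)$ given by
\[
\sum_{n\ge0}(-z)^n\chi\Big((\C^2)^{[n]},\ \Lambda^\bullet_{a_1}\V^\vee\otimes\Lambda^\bullet_{a_2}\V^\vee\otimes\Lambda^\bullet_{a_3y}\V\otimes\Sym^\bullet_y\V\otimes\Lambda^n\V\Big).
\]
He proved that $F/F|_{y=0}$ is symmetric in $a_1,a_2,a_3$ and in $z,y$ \cite[Thm 1.2]{A}. The source of this symmetry is a sufficient condition for two limits of a Donaldson--Thomas partition function to agree \cite[Thm 1.5]{A}. He left open which tautological series the method can reach \cite[Sec. 5.4]{A}. This paper is about the exact range of these two theorems.

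\subsubsection{Series attached to polyominoes}
A \emph{polyomino} $\theta$ is a finite set of unit boxes of the square lattice, connected through common sides. A side shared by two of its boxes is an \emph{inner edge}. Introduce a variable $m_s$ for each box $s$ and a variable $z_e$ for each inner edge $e$. Write $s<s'$ if $s'$ lies to the right of $s$ in the same row and all boxes between them belong to $\theta$. In that case let $g_{ss'}$ be the product of the variables of the edges and boxes that lie between them.

Take one Hilbert scheme $S^{[n_e]}$ for each \emph{horizontal} inner edge $e$, and let
\[
\pi:S\times\prod_eS^{[n_e]}\to\prod_eS^{[n_e]}
\]
be the projection. Let $\I_s^+$ and $\I_s^-$ be the K-theory classes of the universal ideal sheaves attached to the top and bottom sides of $s$. For a side that is not inner, use the structure sheaf. A bar denotes the derived dual, and $K$ is the canonical bundle of $S$.

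\begin{definition}\label{def:Z}
Set
\begin{gather*}
\W_\theta=\pi_*\Big(\sum_sm_sK\,\bar\I_s^-\I_s^++\sum_{s<s'}g_{ss'}\big(\bar\I_s^+-m_sK\,\bar\I_s^-\big)\big(\I_{s'}^--m_{s'}\I_{s'}^+\big)\Big),\\
Z_\theta(S)=\sum_{(n_e)}\ \prod_ez_e^{n_e}\cdot\chi\Big(\prod_eS^{[n_e]},\ \Sym^\bullet\W_\theta\Big).
\end{gather*}
\end{definition}

Here $\Sym^\bullet$ turns sums into products, and $\Sym^\bullet(\mu\mathcal E)=\Sym^\bullet_\mu\mathcal E$ for a monomial $\mu$. At each lattice point surrounded by four boxes of $\theta$ we impose the relations
\begin{equation}\label{eq:rel}
z_W\,m_{NW}=z_E\,m_{SE},\qquad z_N\,m_{NW}=z_S\,m_{SE},
\end{equation}
where the adjacent edges and boxes are named by compass directions. Let $\Gamma_\theta$ be the abelian group generated by the variables subject to \eqref{eq:rel}. Unless stated otherwise, we identify monomials with the same image in $\Gamma_\theta$.

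\subsubsection{Symmetries of generating functions}
Let $\theta^t$ be the reflection of $\theta$ in a diagonal running from southwest to northeast, with every box and edge keeping its variable. The variables that count points in $Z_\theta$ then record symmetric and exterior powers in $Z_{\theta^t}$, and conversely. We call $\theta$ a \emph{skew Young diagram} if each row is an interval and both ends of the rows move weakly to the left as one goes up.

\begin{theorem}\label{thm:plane}
We have $Z_\theta(\C^2)=Z_{\theta^t}(\C^2)$ if and only if $\theta$ is a skew Young diagram.
\end{theorem}

A diagram with two boxes gives \cite[Prop. 1.3]{A}, and one with three boxes gives \cite[Thm 1.2]{A}; see Section \ref{sec:three}. Two rows that overlap in one column give a transformation of a series on a single Hilbert scheme, with any number of factors $\Lambda^\bullet\otimes\Sym^\bullet$ of both $\V$ and $\V^\vee$. As in \cite[Sec. 5.4]{A}, a horizontal line with $r$ inner edges corresponds to framed sheaves of rank $r$, so all ranks occur.

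The closest earlier result concerns rectangles. There the identity is a form of the fiber-base duality predicted in \cite{IKV} and studied in \cite{AK}, which Fukuda, Ohkubo and Shiraishi proved using generalized Macdonald functions \cite{FOS}. Skew diagrams can also be reached from rectangles by specializing some of the $m_s$; this is how \cite{A} passes from four boxes to three. On a single Hilbert scheme, G\"ottsche and Mellit proved a different functional equation with arbitrarily many variables \cite{GM}. To our knowledge, neither the statement for general skew diagrams nor any converse has appeared.

\subsubsection{Projective surfaces}
Let $S$ be projective, and let $\mu\mapsto L_\mu$ be a homomorphism $\Gamma_\theta\to\Pic(S)$. Define $Z_\theta(S,L)$ by replacing each monomial $\mu$ inside $\pi_*$ by $\mu L_\mu$, and tensoring the integrand by the line bundles $L_{z_e}^{(n_e)}$ pulled back from the symmetric products.

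\begin{theorem}\label{thm:surface}
We have $Z_\theta(S,L)=Z_{\theta^t}(S,L)$ for every $L$ if and only if $\theta$ is a skew Young diagram or $K$ is numerically trivial.
\end{theorem}

\subsection{K-theoretic enumerative geometry}
Let $X$ be the smooth toric Calabi--Yau threefold of a finite simplicial complex $\Delta\subset\R^2$ made of lattice triangles of area $1/2$. We assume that $X$ is quasi-projective. We also assume that the triangles are connected through common edges, since the partition function is a product over such pieces. The support $|\Delta|$ need not be convex.

Nekrasov and Okounkov \cite{NO} define a modified virtual structure sheaf $\Ov$ on the moduli spaces $DT(X)$ of curves and $PT(X)$ of stable pairs. Let $Z'_{DT}(X)$ be the resulting partition function of $DT(X)$, divided by its degree zero part.

\subsubsection{Slopes and walls}
Weights of the torus are affine functions on $\R^2$. A vector $\sigma\in\Z^2$ is a one-parameter subgroup preserving the volume form, and a weight is \emph{attracting} if it increases in the direction $\sigma$. To take limits of all coefficients at once, we define a \emph{generic slope} to be a translation-invariant total order on the linear parts of weights. The positive weights are attracting and the negative ones are repelling. Irrational directions are generic slopes, and so are infinitesimal perturbations $\sigma_0+\epsilon\sigma'$ of rational ones. The limit of $f$ is written $f^\sigma$. A weight \emph{separates} two slopes if it is attracting for exactly one of them.

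\begin{definition}
An \emph{escape pair} $(v,w)$ consists of a vertex $v$ on the boundary of $|\Delta|$ and a primitive weight $w$ with $w(v)=0$, such that $|\Delta|$ contains a small half-disc $\{w\ge0\}$ centered at $v$. We call $w$ an \emph{escape weight}. Two generic slopes lie in the same \emph{chamber} if no escape weight separates them.
\end{definition}

Call $\Delta$ a \emph{tower} if its triangles are $(a_\pm,b_{i-1},b_i)$ for $1\le i\le k$, where $b_0,\dots,b_k$ are consecutive lattice points on a line and $a_+,a_-$ lie on opposite sides of it. Then $X$ is an $SL_2$-equivariant family of $A_{k-1}$ surfaces over $\PP^1$. The Weyl element acts on $\Delta$ by the reflection $\iota$ that exchanges $a_+$ and $a_-$ and fixes each $b_i$.

\begin{theorem}\label{thm:components}
Two generic slopes satisfy
\[
\chi(M,\Ov)^{\sigma_1}=\chi(M,\Ov)^{\sigma_2}
\]
for every connected component $M$ of $PT(X)$ if and only if one of the following holds:
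\begin{enumerate}
\item $\sigma_1$ and $\sigma_2$ lie in the same chamber;
\item $\Delta$ is a tower, and $\iota\sigma_1$ and $\sigma_2$ lie in the same chamber.
\end{enumerate}
In both cases $Z'_{DT}(X)^{\sigma_1}=Z'_{DT}(X)^{\sigma_2}$.
\end{theorem}

The next theorem shows that no wall disappears when the components are summed. A \emph{positive curve} is a compact invariant curve $B$ of self-intersection $l\ge1$ in a non-compact toric divisor. The weights $w_0,\dots,w_l$ of $H^0(N_{B/X})$ form a geometric progression. Two slopes are \emph{reversed on $B$} if the two sequences of signs that they give to $w_0,\dots,w_l$ are non-constant and are reverses of one another.

\begin{theorem}\label{thm:walls}
Suppose that $\sigma_1$ and $\sigma_2$ are not reversed on any positive curve. Then $Z'_{DT}(X)^{\sigma_1}=Z'_{DT}(X)^{\sigma_2}$ if and only if they lie in the same chamber. In particular, for every $X$:
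\begin{enumerate}
\item the limits on the two sides $\sigma_0\pm\epsilon\sigma'$ of a rational direction $\sigma_0$ differ if and only if some escape weight is constant in the direction $\sigma_0$;
\item if $|\Delta|$ has a corner of angle greater than $\pi$, then $Z'_{DT}(X)^\sigma$ takes uncountably many values.
\end{enumerate}
\end{theorem}

The hypothesis cannot be dropped, as the tower $\OO(1)\oplus\OO(-3)\to\PP^1$ shows. One point remains undecided: whether, for $\Delta$ not a tower, two reversed slopes can give the same total partition function through cancellation between components.

Every escape weight is a non-compact direction in the sense of \cite{A}, but not conversely. It was anticipated in \cite[Sec. 5.2]{A} that the DT/PT correspondence would leave only the directions in which curves escape. That correspondence is now a theorem of Kuhn, Liu and Thimm \cite{KLT}, and our proof of sufficiency follows Arbesfeld's method. The converse statements are the new part.

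For convex diagrams more is known. Parallel external legs contribute an extra factor in the physics literature \cite{BMPTY}. Descombes computed the slope dependence for the associated framed quivers \cite{D}, and Holmes and Schuler computed the equivariant stable pair series of strip geometries \cite{HS}. The diagrams behind Theorem \ref{thm:plane} are not convex unless $\theta$ is a rectangle.

\subsubsection{Preferred directions}
A direction $\sigma_0$ is \emph{preferred} if every triangle has an edge parallel to it. The limit under a perturbation of $\sigma_0$ is then computed by the refined topological vertex \cite{IKV,NO,A}. The method of \cite{A} equates the limits for two preferred directions, and skew diagrams account for all the geometries where this is possible.

\begin{corollary}\label{cor:class}
Suppose that perturbations of two non-parallel preferred directions give the same limit of $Z'_{DT}(X)$. Then in suitable lattice coordinates each triangle of $\Delta$ is half of a unit box, and these boxes form a skew Young diagram.
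\end{corollary}

\subsection{Outline}
Section \ref{sec:prelim} collects the background. Theorems \ref{thm:components} and \ref{thm:walls} are proved in Section \ref{sec:slope}. Section \ref{sec:preferred} identifies $Z_\theta(\C^2)$ with a limit of a partition function. Theorem \ref{thm:plane} and Corollary \ref{cor:class} are proved in Section \ref{sec:dual}, and Theorem \ref{thm:surface} in Section \ref{sec:surface}.

\subsection{Notation}
For a partition $\lambda$, let $\lambda^t$ be its transpose and let $a,l$ be the arm and leg lengths of a box. Set $n(\lambda)=\sum_\square l$, so that $n(\lambda^t)=\sum_\square a$. On characters, $\Sym^\bullet$ is the plethystic exponential. Square brackets denote plethystic substitution in symmetric functions.

\section{K-theoretic DT invariants}\label{sec:prelim}

\subsection{Toric geometry}
A vertex $v$ of $\Delta$ corresponds to a divisor $D_v$, which is compact exactly when $v$ is interior to $|\Delta|$. An edge corresponds to an invariant curve, which is compact exactly when the edge lies in two triangles. Triangles correspond to fixed points.

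The constant function $1$ is the weight $\kappa$ of the anticanonical bundle. Let $T$ be the double cover of the torus on which $\kappa^{1/2}$ is defined, and let $A=\ker\kappa^{1/2}$. We write weights multiplicatively, and $\langle x,\rho\rangle$ denotes the linear part of $x$ evaluated on a vector $\rho$. At a fixed point, the tangent weight along the curve of an edge is the affine function equal to $0$ on that edge and $1$ at the opposite vertex. An integer-valued weight $x$ gives a monomial function $e^x$, which has order $x(v)$ along $D_v$ and is scaled by $x^{-1}$.

Fix a smooth projective toric compactification $\bar X$, and use an ample class on it to measure degrees of curves. The closure $\bar D_v$ is a smooth projective toric surface. We denote the primitive generators of its rays by $\rho\in\Z^2$ and its invariant curves by $E_\rho$. The fixed points of $\bar D_v$ that lie in $X$ correspond to the cones spanned by the triangles of $\Delta$ at $v$.

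\subsection{Partition functions}
Set
\[
\varphi(x)=\frac{(\kappa/x)^{1/2}-(\kappa/x)^{-1/2}}{x^{1/2}-x^{-1/2}}=-\kappa^{1/2}\,\frac{1-x/\kappa}{1-x}.
\]
The fixed points $Y$ of $DT(X)$ are isolated. Their virtual tangent spaces have the form $\sum_i(x_i-\kappa/x_i)$, with every $x_i$ nontrivial on $A$ \cite{MNOP}. By localization \cite{NO,A},
\begin{equation}\label{eq:DT}
Z_{DT}(X)=\sum_YQ^{\chi(\OO_Y)}u^{[Y]}\prod_i\varphi(x_i),\qquad [Y]\in H_2(X,\Z).
\end{equation}
The K-theoretic DT/PT correspondence for toric threefolds \cite{KLT} states that
\begin{equation}\label{eq:DTPT}
Z'_{DT}(X)=\sum_{\beta,n}Q^nu^\beta\,\chi\big(PT(X,\beta,n),\Ov\big).
\end{equation}
Here $PT(X,\beta,n)$ is the open set of pairs supported in $X$ inside the projective scheme $PT(\bar X,\beta,n)$. Euler characteristics on it are defined by localization. For a union $M$ of its connected components we abbreviate $\chi(M,\Ov)$ to $\chi(M)$.

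\subsection{Limits}\label{sec:limits}
Let $f=p/\prod(1-x_i)$, where $p$ is a Laurent polynomial on $T$ and the $x_i$ are nontrivial on $A$. Call $f$ \emph{balanced} if it has a finite limit along all one-parameter subgroups of $A$ outside finitely many lines. Then the Newton polygon of $p$ with respect to $A$ lies inside that of the denominator. If $f$ is written so that all $x_i$ are attracting, its limit is therefore the $A$-invariant part of $p$.

So the limit depends only on which $x_i$ are attracting, as observed in \cite[Prop. 3.3]{A}. This defines $f^\sigma$ for every generic slope. For example, $\varphi(x)^\sigma$ is $-\kappa^{1/2}$ if $x$ is attracting and $-\kappa^{-1/2}$ if $x$ is repelling.

An $A$-invariant compact curve has $T$-invariant support, so $M^A$ is proper. Localization to $M^A$ and the symmetry of the obstruction theory show that $\chi(M)$ is balanced \cite[Sec. 7]{NO}.

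\section{Slope dependence}\label{sec:slope}

\subsection{Denominators}
Let $v$ be a vertex and $w$ a primitive weight with $w(v)=0$. The function $e^w$ defines a pencil on $\bar D_v$ with no fixed component. Its members $C_{v,w}(c)$ for $c\in\C^\times$ are integral curves, and $T$ permutes them transitively. The member at $c=0$ is the nef divisor
\[
C_{v,w}=\sum_\rho\max(\langle w,\rho\rangle,0)\,E_\rho,
\]
and the member at $c=\infty$ is $C_{v,w^{-1}}$.

The fixed points on $C_{v,w}$ correspond to the cones that meet $\{w>0\}$. Hence $(v,w)$ is an escape pair exactly when $v$ is a boundary vertex and $C_{v,w}\subset X$. Since $X$ is open and invariant, all $C_{v,w}(c)$ with $c\in\C^\times$ then lie in $X$. We call them \emph{escape curves} of weight $w$. The normal bundle of $D_v$ is its canonical bundle, so such a curve $C$ satisfies
\begin{equation}\label{eq:signs}
C\cdot D_v<0,\qquad C\cdot D_{v'}\ge0\quad\text{for }v'\ne v.
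\end{equation}

\begin{proposition}\label{prop:denom}
Let $M$ be a union of connected components of $PT(X,\beta,n)$. Then $\chi(M)$ can be written with a denominator $\prod(1-w_i^{k_i})$, where each $w_i$ is the weight of an escape curve contained in the support of some pair in $M$.
\end{proposition}

\begin{proof}
Let $w$ be a primitive weight such that no pair in $M$ contains an escape curve of weight $w^{\pm1}$. Let $R_w$ be the representation ring of $T$ with $1-x$ inverted for every weight $x$ that is not a power of $w$. It suffices to show that $\chi(M)\in R_w$.

Set $H=\ker w$, a two-dimensional torus. By the concentration theorem \cite{T}, after tensoring with $R_w$ the class $\Ov$ is pushed forward from the $T$-equivariant K-theory of $M^H$.

Each irreducible component of the support of a pair in $M^H$ is $H$-invariant. The orbits of $H$ in the open orbit of $X$ are two-dimensional. So are its orbits in the open orbit of $D_v$, unless $w(v)=0$. Each component is therefore a $T$-invariant curve or a curve $C_{v,w}(c)$. If $v$ is a boundary vertex, our assumption implies that neither $C_{v,w}$ nor $C_{v,w^{-1}}$ lies in $X$. Thus $M^H\subset M_1\cup M_2$, where:
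\begin{itemize}
\item $M_1$ consists of the pairs supported on the union of the compact toric divisors and the compact invariant curves;
\item $M_2$ consists of the pairs whose support contains a member of one of these finitely many pencils with neither special member in $X$.
\end{itemize}
The set $M_1$ is closed in $PT(\bar X,\beta,n)$, hence proper, so classes on it contribute elements of $R_w$. The set $M_2$ is closed in $M$, because each pencil is parametrized by $\PP^1$. It has no $T$-fixed point, so classes on it contribute zero.
\end{proof}

\subsection{Components that are linear systems}
Let $v$ be a boundary vertex, and let $C=\sum c_\rho E_\rho$ be an effective divisor on $\bar D_v$. Define
\[
\Pi(C)=\{x\ne1:\ x(v)=0\text{ and }\langle x,\rho\rangle\le c_\rho\text{ for all }\rho\}.
\]

\begin{lemma}\label{lem:linear}
Suppose that $C$ is nef, nonzero and contained in $X$. Then the members of $|C|$ contained in $X$ form a connected component $M(C)$ of $PT(X)$. It is an affine space with weights $\Pi(C)$, and
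\[
\chi(M(C))=\prod_{x\in\Pi(C)}\varphi(x).
\]
\end{lemma}

\begin{proof}
A basis of $H^0(\bar D_v,\OO(C))$ is given by $1$ and the functions $1/e^x$ for $x\in\Pi(C)$. The set $\bar D_v\setminus X$ is nonempty, compact, invariant and disjoint from $C$. Each $1/e^x$ is regular there and has nontrivial weight, so it vanishes there. A member of $|C|$ therefore lies in $X$ exactly when its coefficient of $1$ is nonzero. This gives the affine space. It is closed in $PT(X)$ because $|C|$ is proper.

Let $C'$ be one of its points. As $C$ is nef on a toric surface, $H^1(\bar D_v,\OO(C))=0$, and hence $H^1(\OO_{C'}(C'))=0$. Serre duality on $C'$ gives $H^0(K_{D_v}|_{C'})=0$. By the sequence
\[
0\to\OO_{C'}(C')\to N_{C'/X}\to K_{D_v}|_{C'}\to0,
\]
the tangent space $H^0(N_{C'/X})$ of $PT(X)$ has dimension $\dim|C|$. So $M(C)$ is also open, and $PT(X)$ is smooth along it. Its only fixed point is $C$, which gives the formula.
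\end{proof}

Suppose that $B=E_\rho$ has self-intersection $l$ and neighboring rays $\rho_\pm$, so that $\rho_++\rho_-+l\rho=0$. Let $w_0,\tau$ be the weights vanishing at $v$ that form the basis dual to $\rho,\rho_+$. The rays on which a linear function is positive are consecutive. Hence, for $l\ge0$,
\[
\Pi(B)=\{w_0,\dots,w_l\},\qquad w_j=w_0\tau^{-j},\qquad C_{v,w_j}=B.
\]

\begin{lemma}\label{lem:minimal}
Let $\sigma_1,\sigma_2$ lie in different chambers. Among the escape pairs whose weight separates them, choose $(v,w)$ so that $C=C_{v,w}$ has the least degree. If $\chi(M(C))^{\sigma_1}=\chi(M(C))^{\sigma_2}$, then $C$ is a positive curve on which the slopes are reversed.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear}, the two slopes have equally many attracting weights in $\Pi(C)$. The weight $w\in\Pi(C)$ changes sign from $\sigma_1$ to $\sigma_2$, so some $x\in\Pi(C)$ changes sign in the opposite way.

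Write $x=x_0^k$ with $x_0$ primitive and $k\ge1$. Then $kC_{v,x_0}\le C$, so $(v,x_0)$ is a separating escape pair. Minimality forces $k=1$ and $C_{v,x}=C$. Thus $x$ and $w$ agree on every ray where either is positive. Two such rays would be linearly independent, and $x\ne w$, so there is only one. Hence $C=dB$ with $B=E_\rho$.

Both $w$ and $x$ take the value $d$ on $\rho$ and are nonpositive on $\rho_\pm$. They therefore belong to the progression $w_0^d\tau^{-j}$, $0\le j\le dl$. In particular $l\ge1$. For each slope, $w$ and $x$ have opposite signs, so the progression changes sign. The ratio $w/x$ separates the slopes, so the progression increases for one slope and decreases for the other. It follows that $w_0$ separates the slopes.

Since $C_{v,w_0}=B$, minimality gives $d=1$. The two sequences of signs of $w_0,\dots,w_l$ are non-constant, are monotone in opposite senses, and have equally many positive terms. So they are reverses of one another.
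\end{proof}

\subsection{Proof of Theorem \ref{thm:walls}}
By Proposition \ref{prop:denom} and Section \ref{sec:limits}, slopes in the same chamber give the same limit of $\chi(M)$ for every component $M$. By \eqref{eq:DTPT} they give the same limit of $Z'_{DT}(X)$.

Now let the chambers differ. Take $C$ as in Lemma \ref{lem:minimal}, and write
\[
PT\big(X,[C],\chi(\OO_C)\big)=M(C)\sqcup M'.
\]
Suppose that a pair in this space contains an escape curve $C'$ whose weight separates the slopes. By minimality its whole cycle is $C'$, so $[C']=[C]$. By \eqref{eq:signs}, the curve $C'$ lies in the same divisor $D_v$ as $C$. Each $E_\rho$ is either cut out by a toric divisor of $X$ or disjoint from $X$. So $C'\cdot E_\rho=C\cdot E_\rho$ for all $\rho$, and $C'\in|C|$. Then $\chi(\OO_{C'})=\chi(\OO_C)$, so the pair has zero cokernel and belongs to $M(C)$.

Proposition \ref{prop:denom} now shows that the two limits of $\chi(M')$ agree. The two limits of $\chi(M(C))$ differ by Lemma \ref{lem:minimal}. By \eqref{eq:DTPT}, the limits of $Z'_{DT}(X)$ differ.

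For (1), the weights that separate $\sigma_0\pm\epsilon\sigma'$ are those with nonzero linear part vanishing on $\sigma_0$. Slopes reversed on a positive curve are separated by both $w_0$ and $w_l$, whose linear parts are independent. So the hypothesis of the theorem holds.

For (2), the escape weights at the corner fill the primitive points of a two-dimensional cone. Their walls are dense in an interval of directions. Shrink it so that the weight $w_0$ of each positive curve has constant sign on it. Distinct irrational directions in this interval then lie in different chambers and are not reversed on any curve. \qed

\subsection{Proof of Theorem \ref{thm:components}}
We have just seen that (1) is sufficient. On a tower, the Weyl element normalizes the torus and preserves the volume form. It preserves each component $M$, since $SL_2$ is connected. Hence $\chi(M)^{\iota\sigma}=\chi(M)^\sigma$, and (2) is sufficient.

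Conversely, suppose that the limits agree on all components and that the chambers differ. Lemma \ref{lem:minimal} gives a positive curve $B\subset D_v$ on which the slopes are reversed. Let $(v,b_1,a_\pm)$ be the two triangles containing its edge, and put $b_i=v+i(b_1-v)$. The weight $w_0$ separates the slopes. For each slope, $\tau$ has the same sign as $w_0$, because $\tau^l=w_0/w_l$. The same statements hold with $a_+,w_0,\tau$ replaced by $a_-,w_l,\tau^{-1}$, so the two sides play symmetric roles.

\medskip
\emph{Step 1: the edges $va_\pm$ lie on the boundary of $|\Delta|$.} Otherwise we may assume that the curve $B'=E_{\rho_+}$ lies in $X$. Let $-r$ be its self-intersection in $D_v$, and put $r'=\max(r,1)$. The divisor $r'B+B'$ is nef, and
\[
\Pi(r'B+B')=\Pi(r'B)\sqcup\Pi(B')\sqcup\{\tau w_0^{r'}\}.
\]
Indeed, a weight $x$ on the left that is in neither of the first two sets has $\langle x,\rho_+\rangle=1$ and $1\le\langle x,\rho\rangle\le r'$. The next ray $r\rho_+-\rho$ imposes $\langle x,\rho\rangle\ge r$, so $x=\tau w_0^{r'}$. This weight is nonpositive on that ray and on $\rho_-$, so it does occur.

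If $r\ge1$ then $\Pi(B')$ is empty, and otherwise $B'$ is nef. Lemma \ref{lem:linear} therefore shows that $\varphi(\tau w_0^{r'})$ has equal limits. But $\tau w_0^{r'}$ separates the slopes, a contradiction.

\medskip
\emph{Step 2: $\Delta$ is a tower.} Let $k\ge1$ be maximal such that $\Delta$ contains the tower on $a_\pm,b_0,\dots,b_k$. Write $F_i^\pm$ for the curve of the edge $a_\pm b_i$. For $0<i<k$, the divisor $D_{b_i}$ is a Hirzebruch surface with fibers $F_i^\pm$, and $F_i^\pm$ has self-intersection $-2$ in $D_{a_\pm}$.

Suppose that $\Delta$ is larger than this tower. By Step 1 and connectedness, one of $F_k^\pm$ is compact. We may assume that $G=F_k^+$ is compact and has negative self-intersection in every compact toric divisor containing it. As $D_{a_\pm}$ are non-compact, this needs checking only when $D_{b_k}$ is compact. That surface contains a curve of self-intersection $-l-2k$, so it is not $\PP^2$, and $F_k^+$ and $F_k^-$ are disjoint. If neither were negative, both would have square zero by the Hodge index theorem, and the tower would extend to $b_{k+1}$.

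So either $G$ is nef in a non-compact divisor, or its normal bundle is $\OO(-1)^{\oplus2}$. In the second case let $M(G)$ be the corresponding isolated point of $PT(X)$. All members of $M(B)$ and $M(G)$ are smooth rational curves, since they degenerate to $B$ and $G$.

Let $M$ be the set of stable pairs of Euler characteristic $1$ whose cycle has the form
\begin{equation}\label{eq:chain}
F_0'+F_1'+\dots+F_k',
\end{equation}
where $F_0'\in M(B)$, $F_k'\in M(G)$, and $F_i'$ is a fiber of $D_{b_i}$ for $0<i<k$. This set is closed.

We claim that it is also open. Consider a cycle specializing to \eqref{eq:chain}. Each of its components lies in a toric divisor and specializes to a partial sum of \eqref{eq:chain} in that divisor. A partial sum with more than one term would be the limit of a moving irreducible curve, hence nef. There are only two kinds of such sums:
\begin{itemize}
\item $B+F_1'$ in $D_{b_1}$, which has degree $-l-1$ on $B$;
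\item a sum of several $F_i'$ in $D_{a_\pm}$, which has negative degree on its term of lowest index, a $(-2)$-curve.
\end{itemize}
Neither is nef. So each component specializes to a single $F_i'$ and is linearly equivalent to it in the closure of a toric divisor. The cycle therefore has the form \eqref{eq:chain}, and $M$ is a union of components.

The only fixed point of $M$ is the chain $B\cup F_1^+\cup\dots\cup F_k^+$. The other invariant cycles \eqref{eq:chain} are disconnected unions of chains and have Euler characteristic at least $2$. By the vertex formula of \cite{MNOP}, the virtual tangent space of the chain is the sum of those of its components, plus $\kappa/x-x$ for each node. Here $x$ is the weight of the third axis at the node.

Each of the $k-1$ fibers contributes $\tau-\kappa/\tau$. The first node has $x=w_0$, and the other $k-1$ nodes have $x=\tau$. Hence
\[
\chi(M)=\chi(M(B))\,\chi(M(G))\,\varphi(w_0)^{-1}.
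\]
Since $w_0$ separates the slopes, the three Euler characteristics cannot all have equal limits. This contradiction shows that $\Delta$ is the tower.

\medskip
\emph{Step 3.} The slopes $\iota\sigma_1$ and $\sigma_2$ give equal limits on all components. The only positive curve of the tower is $B$, and these slopes give the same signs to $w_0,\dots,w_l$. So they are not reversed on $B$. By Lemma \ref{lem:minimal} they lie in the same chamber. \qed

\section{Preferred limits of the DT partition function}\label{sec:preferred}

Set $t=-Q\kappa^{1/2}$ and $q=-Q\kappa^{-1/2}$. Let $\sigma=\sigma_0+\epsilon\sigma'$ be a perturbation of a preferred direction. Call a weight \emph{small} if it is constant in the direction $\sigma_0$, and \emph{large} otherwise. Each fixed point has one small axis, one large attracting axis and one large repelling axis.

The series $Z'_{DT}(X)$ is a sum, over assignments of partitions to the compact invariant curves, of products of edge terms and normalized vertex terms \cite[Sec. 4.2]{A}. We first record their limits.

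\subsection{Vertex and edge limits}
Put partitions $\lambda,\mu,\nu$ on the large attracting, large repelling and small axes, respectively. Write $\lambda$ and $\mu$ with rows along the small axis, and $\nu$ with rows along the large repelling axis. Set
\[
\mathbf x_\nu=\sum_{j\ge1}t^{j-1}q^{-\nu^t_j},\qquad\mathbf y_\nu=\sum_{i\ge1}q^{i-1}t^{-\nu_i}.
\]
In this notation, \cite[Prop. 4.6]{A}, which rests on \cite{NO,IKV}, says that the limit of the normalized vertex is
\begin{equation}\label{eq:vertex}
\frac{t^{-n(\lambda)}q^{-n(\mu)}}{d_\nu}\sum_\eta c^{|\eta|}s_{\lambda/\eta}[\mathbf x_\nu]\,s_{\mu/\eta}[\mathbf y_\nu],
\end{equation}
where
\[
(c,d_\nu)=\begin{cases}
\big(t^{-1},\ \prod_{\square\in\nu}(1-q^lt^{a+1})\big)&\text{if the small axis is attracting},\\[2pt]
\big(q^{-1},\ \prod_{\square\in\nu}(1-q^{l+1}t^a)\big)&\text{if it is repelling}.
\end{cases}
\]

Next take a curve with normal bundle $\OO(-1)^{\oplus2}$. Let $x_1$ be its tangent weight at one end and $x_2,x_3$ its normal weights there. The normal weights at the other end are $x_1x_2$ and $x_1x_3$. Give the curve a partition $\lambda$ with rows along the third axis.

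The edge character \cite[Sec. 4.3.2]{A} is a sum of terms $x-\kappa/x$. For each box of $\lambda$, the weights $x$ restricted to $A$ are
\[
x_2^{i-l}x_3^{a+1+i}\quad(0\le i<l-a),\qquad x_2^{l+1+i}x_3^{i-a}\quad(0\le i<a-l).
\]
Suppose that $x_2$ is large and attracting, and that $x_3$ is small or repelling. Then the first family is repelling and the second is attracting. The attracting weights thus outnumber the repelling ones by $n(\lambda^t)-n(\lambda)$. The edge contributes $|\lambda|+n(\lambda)+n(\lambda^t)$ to $\chi(\OO_Y)$, so its limit is
\begin{equation}\label{eq:edge}
Q^{|\lambda|}\,t^{n(\lambda^t)}q^{n(\lambda)}.
\end{equation}
This agrees with the table in \cite[Prop. 4.2]{A} after $\lambda$ is transposed there.

\subsection{The threefold of a polyomino}
Cut each box of $\theta$ along its diagonal from northwest to southeast, and let $X_\theta$ be the resulting threefold. In coordinates $(\xi_1,\xi_2)$, this triangulation is induced by the convex function $\xi_1^2+\xi_1\xi_2+\xi_2^2$, so $X_\theta$ is quasi-projective. It has one compact invariant curve $C_s$ for each box and one, $C_e$, for each inner edge. All have normal bundle $\OO(-1)^{\oplus2}$.

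In the next proposition we do not impose \eqref{eq:rel}. Correspondingly, we refine \eqref{eq:DT} by giving each compact invariant curve $C$ its own variable $u_C$.

\begin{proposition}\label{prop:limit}
Under the substitution
\[
(t_1,t_2)=(q,t^{-1}),\qquad m_s=\kappa^{-1/2}u_{C_s},\qquad z_e=\kappa^{1/2}u_{C_e},
\]
and after expansion in $Q$, we have
\[
Z'_{DT}(X_\theta)^{(1,\epsilon)}=Z_\theta(\C^2),\qquad Z'_{DT}(X_\theta)^{(\epsilon,1)}=Z_{\theta^t}(\C^2).
\]
\end{proposition}

\begin{proof}
Reflection reduces the second formula to the first. For the slope $(1,\epsilon)$, the left edge of each triangle gives the large attracting axis, and the right edge gives the large repelling axis. The horizontal edge gives the small axis. It is attracting in the lower triangle of a box and repelling in the upper one.

Consider a horizontal inner edge $e$ with partition $\nu$. Combining \eqref{eq:edge} with the two adjacent denominators $d_\nu$ gives
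\[
\frac{(Qu_{C_e})^{|\nu|}\,t^{n(\nu^t)}q^{n(\nu)}}{\prod_\square(1-q^lt^{a+1})(1-q^{l+1}t^a)}=\frac{z_e^{|\nu|}}{\prod_\square(1-t_1^lt_2^{-a-1})(1-t_1^{-l-1}t_2^a)}.
\]
This is $z_e^{|\nu|}$ times the localization weight of the fixed point $\nu$ of $(\C^2)^{[|\nu|]}$.

Along any other compact curve $C$, the small normal direction at one end is the large one at the other. So a partition $\mu$ on the right edge of a triangle is read as $\lambda=\mu^t$ by the next triangle. The prefactors $q^{-n(\mu)}$ and $t^{-n(\lambda)}$ in \eqref{eq:vertex} cancel against \eqref{eq:edge}, leaving $(Qu_C)^{|\mu|}$.

It remains to sum over these partitions, which we do as in \cite{IKP}. Number the triangles of a maximal unbroken row of boxes from left to right. Let $c_i,\mathbf x_i,\mathbf y_i$ be the data of the $i$th triangle, so that $c_i=t^{-1}$ for odd $i$ and $c_i=q^{-1}$ for even $i$. Put $U_i=-Qu_C$ for the curve $C$ between triangles $i$ and $i+1$. The Cauchy and branching identities \cite[I.5]{Mac} give
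\begin{gather*}
\sum_{\lambda,\eta}s_\lambda[P]\,s_{\lambda/\eta}[\mathbf x]\,c^{|\eta|}s_{\mu/\eta}[\mathbf y]=\Sym^\bullet(P\mathbf x)\,s_\mu[cP+\mathbf y],\\
(-U)^{|\mu|}s_\mu[P]=s_{\mu^t}[-UP].
\end{gather*}
Summing from the left, the row contributes $\Sym^\bullet\sum_jP_j\mathbf x_j$, where $P_1=0$ and $P_{i+1}=-U_i(c_iP_i+\mathbf y_i)$. The product $\gamma_i=c_iU_i$ is the variable $m_s$ or $z_e$ of the corresponding curve. Solving the recursion,
\begin{equation}\label{eq:row}
\sum_jP_j\mathbf x_j=\sum_{i<j}(-1)^{j-i}\gamma_i\cdots\gamma_{j-1}\,c_i^{-1}\,\mathbf y_i\mathbf x_j.
\end{equation}

On $\C^2$ we have $K=t/q$, and $\pi_*$ is division by $(1-q^{-1})(1-t)$. The monomial ideal of $\nu$ has class
\[
\I_\nu=1-(1-q^{-1})(1-t)\sum_{i\ge1}\sum_{j=1}^{\nu_i}q^{1-i}t^{j-1}=(1-t)\,\mathbf x_\nu,
\]
and likewise $\bar\I_\nu=(1-q)\,\mathbf y_\nu$. So $c_i^{-1}\mathbf y_i\mathbf x_j$ equals $-\pi_*(\bar\I_i\I_j)$ for even $i$ and $-\pi_*(K\bar\I_i\I_j)$ for odd $i$. Odd triangles carry the ideals $\I_s^-$ and even triangles carry $\I_s^+$. Thus \eqref{eq:row} is exactly the contribution of the row to $\W_\theta$ at the given fixed point. The whole sum is the localization formula for $Z_\theta(\C^2)$.
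\end{proof}

\section{Dualities for tautological classes on $(\C^2)^{[n]}$}\label{sec:dual}

\subsection{Recognizing skew diagrams}
\begin{lemma}\label{lem:skew}
Let some pairs of adjacent boxes of $\theta$ be declared linked, so that $\theta$ is connected through links. Suppose that whenever the southwest and northeast boxes at a lattice point are both linked to a third box at that point, all four boxes are present and all four adjacent pairs are linked. Then $\theta$ is a skew Young diagram.
\end{lemma}

\begin{proof}
Call a maximal horizontally linked sequence of boxes a run. Let a run $R'$ be linked to a run $R$ below it. Applying the hypothesis repeatedly to the left, we find that $R'$ is linked to the leftmost box of $R$. Applying it to the right, we find that $R$ is linked to the rightmost box of $R'$. So each run is linked to at most one run above it and at most one below it. The runs form a chain, one in each row, and their ends move weakly to the left going up.
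\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}\label{sec:proofplane}
Let $\theta$ be a skew diagram. Suppose that the linear part of a weight $w$ has one positive and one negative coefficient. A half-disc $\{w\ge0\}$ at a vertex then meets the interiors of both the southwest and the northeast box. If these two boxes lie in $\theta$, so do all four, and the vertex is interior. Hence $w$ is not an escape weight.

The slopes $(1,\epsilon)$ and $(\epsilon,1)$ therefore lie in one chamber. By Theorem \ref{thm:components} and Proposition \ref{prop:limit}, the two series agree once we identify monomials with the same class in $H_2(X_\theta,\Z)$.

We check that this is the identification made by $\Gamma_\theta$. The relations \eqref{eq:rel} are linear equivalences on the compact toric divisors, so there is a map $\Gamma_\theta\to H_2(X_\theta,\Z)$. The group $\Gamma_\theta$ is free, since the relations successively eliminate variables $z_e$ along each lattice line.

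A homomorphism $\Gamma_\theta\to\Z$ assigns an integer to each interior edge of the triangulation. By \eqref{eq:rel}, these integers balance around every interior vertex. The union of the boxes is a closed disc, so the integers are the bends of a piecewise affine function. In other words, they are the degrees of a divisor on the invariant curves. Every such homomorphism thus factors through $H_2(X_\theta,\Z)$, and the map is injective. This proves the identity.

Now suppose that $\theta$ is not a skew diagram. By Lemma \ref{lem:skew}, after transposing if necessary, there is a vertex $v$ at which only the northwest box is missing. Let $s$ be the southeast box there, $e$ its left side and $e'$ its top. Consider the monomial
\[
\mu=z_ez_{e'}m_s^2,
\]
which is the class of the escape curve at $v$ with linear part $\xi_1-\xi_2$.

No other monomial equals $\mu$ in $\Gamma_\theta$. The relations preserve total degree, and $D_v$ has degree $-1$ on $C_e,C_{e'},C_s$ and nonnegative degree on the other curves. So an equivalent monomial involves only these three variables. The divisors of the vertices west and north of $v$ then determine the exponents of $z_e$ and $z_{e'}$.

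Set all other variables to zero. Up to classes pulled back from a point,
\[
\W_\theta=(z_e-K)m_s\V,\qquad\W_{\theta^t}=(z_{e'}-1)m_s\V^\vee,
\]
with points counted by $z_{e'}$ and $z_e$, respectively. Put $\chi_0=1/((1-t_1^{-1})(1-t_2^{-1}))$. The coefficient of $z_ez_{e'}$ is $m_s(1-m_sK)\chi_0$ in $\log Z_\theta$, and $m_s(1-m_s)\chi_0$ in $\log Z_{\theta^t}$. Hence the coefficient of $\mu$ in $\log Z_\theta-\log Z_{\theta^t}$ is
\begin{equation}\label{eq:defect}
(1-K)\chi_0,
\end{equation}
which is nonzero. \qed

\subsection{Two and three boxes}\label{sec:three}
Let $\theta$ consist of a box with variable $m_0$, a box to its left with variable $m_1$, and a box below it with variable $m_2$. Let $z_1,z_2$ be the corresponding edge variables, and set
\[
a_1=(m_2K)^{-1},\quad a_2=m_0,\quad a_3=(m_1K)^{-1},\quad z=z_2/a_1,\quad y=z_1/a_3.
\]
Omit the term $\sum m_sK\chi_0$, which is common to $\W_\theta$ and $\W_{\theta^t}$. Then
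\[
\W_\theta=-a_1^{-1}\V-a_2\V^\vee+y(1-a_3)\V-y(1-a_3)(1-a_2)\chi_0.
\]
Since $z_2^n\Lambda^\bullet_{1/a_1}\V=(-z)^n\Lambda^n\V\otimes\Lambda^\bullet_{a_1}\V^\vee$, we get
\[
Z_\theta=F(z,a_1,a_2,a_3,y)\,\Sym^\bullet\big(-y(1-a_3)(1-a_2)\chi_0\big).
\]
Transposition exchanges $(z,a_1)$ with $(y,a_3)$. At $y=0$, Theorem \ref{thm:plane} reduces to the case of two boxes and gives
\[
F|_{y=0}=\Sym^\bullet\big(-z(1-a_1)(1-a_2)\chi_0\big).
\]
For general $y$ it then says that $F/F|_{y=0}$ is invariant under the exchange. Together with the evident symmetry $a_1\leftrightarrow a_2$, this exchange generates the group $S_3\times S_2$ of \cite[Thm 1.2]{A}.

\subsection{Proof of Corollary \ref{cor:class}}
Two edges of a triangle of $\Delta$ form a lattice basis. We may therefore choose coordinates in which the two slopes are perturbations of $(1,0)$ and $(0,1)$. Each triangle is then half of a box. There are no positive curves, because the two triangles of a positive curve make an angle greater than $\pi$. By Theorem \ref{thm:walls}, no escape weight has linear part $\pm(\xi_1-\xi_2)$.

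Link two boxes if their common side lies in two triangles of $\Delta$. Suppose that the southwest and northeast boxes at $v$ are both linked to a third. Near $v$, the set $|\Delta|$ contains the quadrant of the third box and a sector of angle $\pi/4$ on each side of it. This is a half-disc with linear part $\pm(\xi_1-\xi_2)$, so $v$ must be interior. Lemma \ref{lem:skew} now applies. \qed

\section{Tautological classes on $S^{[n]}$}\label{sec:surface}

\subsection{Reduction to $\C^2$}
In this subsection the variables are independent, and each has its own line bundle. For a monomial $\mu\ne1$, write its coefficient in $\log Z_\theta(\C^2)$ as $h_{\theta,\mu}(t_1,t_2)\chi_0$. The function $h_{\theta,\mu}$ is rational and symmetric in $t_1,t_2$.

\begin{lemma}\label{lem:global}
The function $h_{\theta,\mu}$ is regular at $(1,1)$. If $\alpha_1,\alpha_2$ are the Chern roots of a projective surface $S$, the coefficient of $\mu$ in $\log Z_\theta(S,L)$ is
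\[
\int_S\mathrm{ch}(L_\mu)\,h_{\theta,\mu}(\exp\alpha_1,\exp\alpha_2)\,\mathrm{td}(S).
\]
\end{lemma}

\begin{proof}
First let $S$ be toric, possibly disconnected, with equivariant line bundles. By localization, $Z_\theta(S,L)$ is the product of the series of the toric charts. So the coefficient in question is
\begin{equation}\label{eq:charts}
\sum_pL_\mu|_p\cdot(h_{\theta,\mu}\chi_0)(t_1^p,t_2^p),
\end{equation}
where $t_1^p,t_2^p$ are the tangent weights at the fixed point $p$. This is a Laurent polynomial, since $S$ is proper.

Take $S=\PP^1\times\PP^1$, with invariant lines $D_1,D_2$ through the origin. Give every variable the same line bundle, chosen among $\OO$, $\OO(-D_1)$, $\OO(-D_2)$ and $\OO(-D_1-D_2)$. The alternating sum of the four expressions \eqref{eq:charts} is
\[
(1-t_1^{-d})(1-t_2^{-d})\,h_{\theta,\mu}\chi_0,\qquad d=\deg\mu.
\]
This proves regularity. Localization in cohomology now turns \eqref{eq:charts} into the stated integral for every toric $S$.

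For general $S$ we use the universality theorem of \cite{EGL}, in its form for products of Hilbert schemes (see \cite{GNY,La}). It concerns integrals over $\prod S^{[n_e]}$ of polynomials in the Chern classes of the tangent bundles and of complexes $\pi_*(L\,\bar\I\,\I')$, where $\I,\I'$ are universal ideals or structure sheaves. Such an integral is a universal polynomial in the Chern numbers of $S$ and the line bundles.

By Riemann--Roch, this applies to each coefficient of $Z_\theta(S,L)$, and hence of its logarithm. The Chern numbers of disjoint unions of toric surfaces with line bundles are Zariski dense. So the formula holds for all $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}
The bundle $L_\mu$ now depends only on the image of $\mu$ in $\Gamma_\theta$. If $\theta$ is a skew diagram, Theorem \ref{thm:plane} says that the differences $h_{\theta,\mu}-h_{\theta^t,\mu}$ sum to zero over the monomials with a given image. Lemma \ref{lem:global} gives the identity on $S$.

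Next let $\theta$ be arbitrary. At $\kappa^{1/2}=-1$, every limit $\varphi(x)^\sigma$ equals $1$. So each term of \eqref{eq:DT} has the same limit for all slopes at this value of $\kappa^{1/2}$. By Proposition \ref{prop:limit}, the difference $h_{\theta,\mu}-h_{\theta^t,\mu}$ vanishes on $t_1t_2=1$. Its expansion in the Chern roots is therefore divisible by $\alpha_1+\alpha_2=-c_1(K)$. If $K$ is numerically trivial, Lemma \ref{lem:global} again gives the identity.

Finally, suppose that $\theta$ is not a skew diagram and that $L\cdot K\ne0$ for some line bundle $L$. Give every variable the bundle $L$, which is compatible with \eqref{eq:rel}. Take the monomial $\mu$ of Section \ref{sec:proofplane}. By \eqref{eq:defect} and Lemma \ref{lem:global}, its coefficient in $\log Z_\theta(S,L)-\log Z_{\theta^t}(S,L)$ is
\[
\chi(L^{\otimes4})-\chi(L^{\otimes4}\otimes K)=-4\,L\cdot K.
\]
This is nonzero, so the identity fails. \qed

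\begin{thebibliography}{BMPTY}
\bibitem[A]{A} N. Arbesfeld, \emph{K-theoretic Donaldson--Thomas theory and the Hilbert scheme of points on a surface}, Algebr. Geom. 8 (2021); arXiv:1905.04567.
\bibitem[AK]{AK} H. Awata and H. Kanno, \emph{Changing the preferred direction of the refined topological vertex}, arXiv:0903.5383.
\bibitem[BMPTY]{BMPTY} L. Bao, V. Mitev, E. Pomoni, M. Taki and F. Yagi, \emph{Non-Lagrangian theories from brane junctions}, arXiv:1310.3841.
\bibitem[D]{D} P. Descombes, \emph{Cohomological DT invariants from localization}, arXiv:2106.02518.
\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001), 81--100.
\bibitem[FOS]{FOS} M. Fukuda, Y. Ohkubo and J. Shiraishi, \emph{Generalized Macdonald functions on Fock tensor spaces and duality formula for changing preferred direction}, arXiv:1903.05905.
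\bibitem[GM]{GM} L. G\"ottsche and A. Mellit, \emph{Refined Verlinde and Segre formula for Hilbert schemes}, arXiv:2210.01059.
\bibitem[GNY]{GNY} L. G\"ottsche, H. Nakajima and K. Yoshioka, \emph{Instanton counting and Donaldson invariants}, J. Differential Geom. 80 (2008), 343--390.
\bibitem[HS]{HS} D. Holmes and Y. Schuler, \emph{Experiments with membranes, maps and sheaves}, arXiv:2609.03152.
\bibitem[IKP]{IKP} A. Iqbal and A.-K. Kashani-Poor, \emph{The vertex on a strip}, Adv. Theor. Math. Phys. 10 (2006), 317--343.
\bibitem[IKV]{IKV} A. Iqbal, C. Koz\c{c}az and C. Vafa, \emph{The refined topological vertex}, J. High Energy Phys. 10 (2009), 069.
\bibitem[KLT]{KLT} N. Kuhn, H. Liu and F. Thimm, \emph{The 3-fold K-theoretic DT/PT vertex correspondence holds}, Geom. Topol.; arXiv:2311.15697.
\bibitem[La]{La} T. Laarakker, \emph{Monopole contributions to refined Vafa--Witten invariants}, Geom. Topol. 24 (2020), 2781--2828.
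\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[MNOP]{MNOP} D. Maulik, N. Nekrasov, A. Okounkov and R. Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I}, Compos. Math. 142 (2006), 1263--1285.
\bibitem[NO]{NO} N. Nekrasov and A. Okounkov, \emph{Membranes and sheaves}, Algebr. Geom. 3 (2016), 320--369.
\bibitem[T]{T} R. W. Thomason, \emph{Une formule de Lefschetz en K-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. 68 (1992), 447--462.
\end{thebibliography}

\end{document}
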